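\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tU}{\widetilde{U}}
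\newcommand{\tV}{\widetilde{V}}
\newcommand{\jump}[1]{\ensuremath{[\![#1]\!]}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\Res}{Res}
\title{The extended multiple Ohno relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32, 11B65.}
\keywords{Multiple zeta values, Ohno relation, double Ohno relation, multiple Ohno sums, discrete residues.}
\begin{document}
\begin{abstract}
We generalize the extended double Ohno relation of Hirose, Sato, and Seki from two parameters to any number of parameters, and we lift every linear relation among ($q$-)Ohno sums to this setting.
From three parameters on, the identity contains two extra factors, and we show that these cannot be absorbed into a homogeneous anti-automorphism.
We also prove the converse of the double Ohno relation: it holds only for self-dual indices and indices of BBBL-type, while the triple Ohno relation holds only for self-dual indices.
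\end{abstract}
\maketitle

\section{Introduction}
The \emph{Ohno relation} \cite{O} states that the multiple zeta values satisfy
\[
\sum_{|\be|=e}\zeta(\bk+\be)=\sum_{|\be'|=e}\zeta(\bk^{\dagger}+\be')
\]
for every admissible index $\bk$, with dual $\bk^{\dagger}$, and every $e\geq0$.
The sums are over tuples of non-negative integers of the appropriate length, and $|\be|$ is the sum of the entries.

Hirose, Murahara, Onozuka, and Sato \cite{HMOS} found that two tuples $\be_1,\be_2$ may be added instead of one when $\bk$ is of BBBL-type.
Hirose, Sato, and Seki \cite{HSS} extended this \emph{double Ohno relation} to all indices by deforming the duality.
Their proof uses the connected sum method of Seki and Yamamoto \cite{SY}.
Takeyama \cite{T} later proved the same two-parameter identity for a deformation of multiple zeta values.
We know of no version with more than two parameters.

In this article we prove such an identity for any number of parameters.
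We then show that two natural strengthenings of it are false.
One of these results determines all indices for which the $n$-fold Ohno relation holds without deformation.

Fix a real number $0<q\leq1$, and put $h\coloneqq1-q$, $[m]\coloneqq1+q+\dots+q^{m-1}$, and $u_m\coloneqq q^m/[m]$.
A tuple $\bk=(k_1,\dots,k_r)$ of positive integers is an \emph{admissible index} of \emph{depth} $r$ if $r\geq1$ and $k_r\geq2$.
For $n\geq1$, put $P(u)\coloneqq(1-\xi_1u)\cdots(1-\xi_nu)$ and
\[
\zeta_q(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^r\frac{u_{m_i}^{k_i-1}}{[m_i]},\qquad
O_n(\bk)\coloneqq\sum_{0<m_1<\cdots<m_r}\prod_{i=1}^r\frac{u_{m_i}^{k_i-1}}{[m_i]P(u_{m_i})}.
\]
Then $\zeta_1=\zeta$, and $O_n(\bk)$ is the generating function of the \emph{$n$-fold Ohno sums}:
\[
O_n(\bk)=\sum_{\be_1,\dots,\be_n}\zeta_q(\bk+\be_1+\dots+\be_n)\,\xi_1^{|\be_1|}\cdots\xi_n^{|\be_n|}.
\]
Dividing $(P(u)-1)/u$ by $u+h$, we can write uniquely
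\begin{equation}\label{eq:P}
P(u)=1-\gamma u+u(u+h)S(u),\qquad S(u)=\lambda_2+\lambda_3u+\dots+\lambda_nu^{n-2}.
\end{equation}
The coefficients $\gamma,\lambda_2,\dots,\lambda_n$ are independent linear forms in the elementary symmetric polynomials of the $\xi_j$.
We regard $O_n(\bk)$ as an element of $\bR\jump{\gamma,\lambda_2,\dots,\lambda_n}$.

Let $\fH\coloneqq\bQ\langle x,y\rangle$ and identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$.
The dual index is $\bk^{\dagger}=\tau(\bk)$, where $\tau$ is the anti-automorphism interchanging $x$ and $y$.
The indices of \emph{BBBL-type}, named after \cite{BBBL}, are
\[
(\{2\}^{n_0},1,\{2\}^{n_1},3,\dots,\{2\}^{n_{2d-2}},1,\{2\}^{n_{2d-1}},3,\{2\}^{n_{2d}})\qquad(d,n_0,\dots,n_{2d}\geq0),
\]
where $\{2\}^a$ denotes $a$ repetitions of $2$.
Equivalently, they are the words $ywx$ in which $w$ is a product of copies of $xy$ and $yx$.
Put $A\coloneqq\fH\jump{\lambda_2,\dots,\lambda_n}$.
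Maps on power series rings are always taken to be continuous and linear over the power series in the parameters.
In particular, $O_n(ywx)$ is defined for $w\in A$.

\begin{theorem}[Extended double Ohno relation \cite{HSS}]\label{thm:HSS}
Let $n=2$ and $\lambda=\lambda_2=\xi_1\xi_2$.
Let $\tau_{\lambda}$ be the anti-automorphism of $A$ with $\tau_{\lambda}(x)=y(1+\lambda xy)^{-1}$ and $\tau_{\lambda}(y)=(1+\lambda xy)x$.
Then $O_2(ywx)=O_2(y\tau_{\lambda}(w)x)$ for all $w\in A$.
\end{theorem}

For general $n$, put $Y\coloneqq y(1+S(x)xy)^{-1}$ and $\delta\coloneqq S(x)-S(Y)$.
Let $\tau_S$ be the anti-automorphism of $A$ given by
\[
\tau_S(x)\coloneqq Y,\qquad\tau_S(y)\coloneqq(1-xYS(Y))^{-1}x.
\]

\begin{theorem}[Extended multiple Ohno relation]\label{thm:main}
For every $n\geq1$, the map
\[
T(w)\coloneqq(1+\delta xy)^{-1}\,\tau_S(w)\,(1+xy\delta)^{-1}
\]
is an involution of $A$, and for all $w\in A$ we have
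\[
O_n(ywx)=O_n(yT(w)x).
\]
\end{theorem}

For $n=1$ we have $T=\tau$, and this is the Ohno relation, due to Bradley \cite{B} when $q<1$.
For $n=2$ we have $\delta=0$ and $T=\tau_{\lambda}$, so we recover Theorem~\ref{thm:HSS}.
As in those cases, $T$ involves neither $\gamma$ nor $q$.
Convergence for small numerical parameters is discussed in Remark~\ref{rem:conv}.

Theorem~\ref{thm:main} comes from a reduction of $O_n$ to $O_1$, which applies to any relation and not only to the duality.
Let $\cR\coloneqq\{w\in\fH\mid O_1(ywx)=0\}$ be the space of linear relations among single Ohno sums.

\begin{theorem}[Lifting of relations]\label{thm:lift}
The map $\iota$ of Definition~$\ref{def:iota}$ is a bijection from $\{w\in A\mid O_n(ywx)=0\}$ onto $\cR\jump{\lambda_2,\dots,\lambda_n}$.
It is the identity modulo $(\lambda_2,\dots,\lambda_n)$.
\end{theorem}

This goes beyond Theorem~\ref{thm:HSS} even for $n=2$.
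For example, when $q=1$, the relation
\[
O_1(1,2,3)+O_1(1,3,2)+O_1(3,1,2)=O_1(2,4)+3O_1(3,3)
\]
of \cite{HMOS} is not of the form $w-\tau(w)$, so its lift is not of the form $w-\tau_{\lambda}(w)$.
We do not determine $\cR$ itself, which is a problem raised in \cite{HMOS}.

One would like to remove the two outer factors of $T$ by a better choice of anti-automorphism.
This is impossible.

\begin{theorem}[Necessity of the outer factors]\label{thm:nogo}
Let $q=1$ and $n\geq3$.
Let $\theta$ be an anti-automorphism of $\bC\langle x,y\rangle\jump{\xi_1,\dots,\xi_n}$ which, like $\tau_{\lambda}$, is congruent to $\tau$ modulo $(\xi_1,\dots,\xi_n)$ and preserves the degree given by $\deg x=\deg y=1$, $\deg\xi_j=-1$.
Then $O_n(ywx)\neq O_n(y\theta(w)x)$ for some $w\in\fH$.
\end{theorem}

One would also like to know when no deformation is needed at all.
Since $\tau_{\lambda}$ fixes $xy$ and $yx$, Theorem~\ref{thm:HSS} shows why indices of BBBL-type are special.
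It does not exclude other indices, because double Ohno sums satisfy many further linear relations.
Our last theorem excludes them, for each value of $q$ and without any transcendence hypothesis.

\begin{theorem}[Converse of the double Ohno relation]\label{thm:converse}
Let $0<q\leq1$, and let $\bk,\bl$ be admissible indices.
\begin{enumerate}[$(i)$]
\item $O_2(\bk)=O_2(\bk^{\dagger})$ if and only if $\bk=\bk^{\dagger}$ or $\bk$ is of BBBL-type.
\item For $n\geq3$, $O_n(\bk)=O_n(\bl)$ if and only if $\bk=\bl$.
\end{enumerate}
\end{theorem}

In the final section we show that the relations among multiple zeta values given by Theorem~\ref{thm:HSS} all lie in the linear span of the Ohno relations, and that this fails for Theorem~\ref{thm:main} as soon as $n=3$.

\section{Insertion and reduction to one parameter}
\begin{definition}[Insertion]\label{def:iota}
Let $\phi$ be the automorphism of $A$ with $\phi(x)=x$ and $\phi(y)=y(1-S(x)xy)^{-1}$.
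For $w\in A$, put
\[
\iota(w)\coloneqq(1-S(x)xy)^{-1}\,\phi(w)\,(1-xyS(x))^{-1}.
\]
\end{definition}

The map $\iota$ is the identity modulo $(\lambda_2,\dots,\lambda_n)$, so it is a bijection of $A$.
In this section, the parameter of $O_1$ is $\gamma$.

\begin{proposition}[Reduction]\label{prop:reduction}
Put $C\coloneqq\prod_{m\geq1}P(u_m)/(1-\gamma u_m)$.
For $w\in A$, we have
\[
C\cdot O_n(ywx)=O_1(y\iota(w)x).
\]
\end{proposition}
\begin{proof}
Put $f_k(m)\coloneqq u_m^{k-1}/([m](1-\gamma u_m))$.
Since $u_m+h=1/[m]$, equation \eqref{eq:P} gives
\[
\frac{P(u_m)}{1-\gamma u_m}=1+\sum_{l=2}^n\lambda_lf_l(m).
\]
Hence $C$ converges coefficientwise and has constant term $1$.
We may assume that $ywx$ is an index $\bk$.
Then
\[
C\cdot O_n(\bk)=\sum_{0<m_1<\cdots<m_r}\ \prod_{i=1}^rf_{k_i}(m_i)\prod_{m\neq m_1,\dots,m_r}\Bigl(1+\sum_{l=2}^n\lambda_lf_l(m)\Bigr).
\]
Expanding the last product inserts entries $l\in\{2,\dots,n\}$ into $\bk$ in all possible ways, each with the weight $\lambda_l$.
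All resulting indices are admissible.
With $H\coloneqq(1-yxS(x))^{-1}$, the right-hand side is therefore
\[
O_1(Hyx^{k_1-1}\cdots Hyx^{k_r-1}H).
\]
Since $Hy=\phi(y)$ and $xH=(1-xyS(x))^{-1}x$, the argument equals $y\iota(w)x$.
\end{proof}

\begin{remark}
The proposition is an instance of the harmonic product, and it was suggested by the connector of \cite{HSS}.
That connector is the connector of \cite{SY} with parameter $\gamma$, multiplied by two partial products of $C$.
For $n=2$, $C$ is the constant in \cite[Proposition~3.1]{HSS}.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{thm:lift}$]
Write $\iota(w)=\sum_{\nu}w_{\nu}\lambda^{\nu}$ with $w_{\nu}\in\fH$.
Each $O_1(yw_{\nu}x)$ is a series in $\gamma$ alone, and $C$ is invertible.
Thus $O_n(ywx)=0$ if and only if every $w_{\nu}$ lies in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
The Ohno relation \cite{O,B} says that $O_1(ywx)=O_1(y\tau(w)x)$.
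By Proposition~\ref{prop:reduction}, it suffices to show that $T=\iota^{-1}\tau\iota$.
The definition of $Y$ gives
\begin{equation}\label{eq:Y}
Y(1+S(x)xy)=y,\qquad(1+xyS(x))xY=xy.
\end{equation}
Hence $1-S(x)xY=(1+S(x)xy)^{-1}$ and $1-xYS(x)=(1+xyS(x))^{-1}$.
It follows that $\phi^{-1}(y)=Y$, that $\phi^{-1}\tau\phi=\tau_S$, and that
\[
\iota^{-1}(w)=(1+S(x)xy)^{-1}\,\phi^{-1}(w)\,(1+xyS(x))^{-1}.
\]
Apply this to $\tau\iota(w)=(1-S(y)xy)^{-1}\,\tau\phi(w)\,(1-xyS(y))^{-1}$.
The result is
\[
\{(1-S(Y)xY)(1+S(x)xy)\}^{-1}\,\tau_S(w)\,\{(1+xyS(x))(1-xYS(Y))\}^{-1}.
\]
By \eqref{eq:Y}, the expressions in braces are $1+\delta xy$ and $1+xy\delta$.
\end{proof}

\begin{remark}\label{rem:conv}
Since $u_m\leq1$, we have $\zeta_q(\bk)\leq\zeta_q(\{1\}^{r-1},2)=\zeta_q(r+1)\leq\zeta_q(2)$.
For small complex $\xi_j$ and a word $v$ of length $d$, this gives $|O_n(yvx)|\leq2^{d+1}\zeta_q(2)$.
Consider the weighted $\ell^1$-norm in which $v\lambda^{\nu}$ has norm $2^d|\lambda^{\nu}|$.
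It is submultiplicative, and for small $\xi_j$ it is finite on $\tau_S(x)$, $\tau_S(y)$, and the outer factors of $T$.
So, for $w\in\fH$, Theorem~\ref{thm:main} is an equality of absolutely convergent series on a neighborhood of $0\in\bC^n$ independent of $w$.
For $n=2$, the same holds for polynomials in $x$, $y$, $\lambda$, and the $\tau_{\lambda}$-invariant element $(1+\lambda yx)^{-1}$, which is the form stated in \cite{HSS}.
\end{remark}

\section{Necessity of the outer factors}
In this section $q=1$.
Put $\fH_{\bC}\coloneqq\bC\langle x,y\rangle$, $z\coloneqq x+y$, and $\Psi(w)\coloneqq\zeta(ywx)$.
Let $\fH_{\bC}$ act from the right on sequences $f=(f_m)_{m\geq1}$ by
\[
(fx)_m\coloneqq\frac{f_m}{m},\qquad(fy)_m\coloneqq\frac1m\sum_{i<m}f_i.
\]
Each $v\in\fH_{\bC}$ acts by an upper triangular matrix $(v_{im})$, and $x$ acts invertibly.
For a word $v$ of length $d\geq1$, we have $0\leq v_{im}\leq(1+\log m)^d/m$.
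Put $\one\coloneqq(1,1,\dots)$ and $\ba\coloneqq\one x$.
Then $\Psi(w)=\sum_m(\ba w)_m/m$, and a direct calculation gives
\begin{equation}\label{eq:rules}
\one z=\one,\qquad yx^{-1}(1-z)=x^{-1}y\quad\text{as matrices}.
\end{equation}

\begin{lemma}\label{lem:indep}
Let $w\in\fH_{\bC}$ be homogeneous.
Then $w=0$ in each of the following cases$:$
\begin{enumerate}[$(i)$]
\item $\one w=0;$
\item $\deg w=2$ and $\one wyx^{-1}y\in\one\fH_{\bC}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $f$ with $\sum f_mt^m$.
Then $\one$ is $\rho\coloneqq t/(1-t)$, and $yx^{-1}$ is multiplication by $\rho$.
For a word $v$, the sequence $\ba v$ is the multiple polylogarithm $\Li_{yv}(t)$.
These polylogarithms and $1$ are linearly independent over $\bC(t)$; see \cite{DDMS}.

If $\deg w=d$, write $w=cz^d+\sum_{j<d}z^jxw_j$ with $w_j$ homogeneous of degree $d-1-j$.
Then $\one w=c\one+\ba\sum_jw_j$.
This proves (i) and shows that $\one\fH_{\bC}=\bC\one+\ba\fH_{\bC}$.

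In case (ii), $\one w$ lies in the span of $\one,\ba,\ba x,\ba y$.
By \eqref{eq:rules}, $yx^{-1}y=yx^{-1}-y-x^{-1}y$.
Also $(\one yx^{-1}y)_m=(m-1)(m-2)/(2m)$.
Hence, modulo $\one\fH_{\bC}$, the operator $yx^{-1}y$ sends these four sequences to
\[
\rho^2/2,\qquad\rho\Li_1,\qquad\rho\Li_2,\qquad\rho(\Li_{1,1}-\Li_1).
\]
These are linearly independent modulo $\one\fH_{\bC}$.
So $\one w=0$, and (i) applies.
\end{proof}

Many identities of derivation type hold for multiple zeta values; see \cite{IKZ} and the recent family in \cite{HS}.
The one needed to remove the outer factors does not.

\begin{proposition}\label{prop:noder}
There is no derivation $D$ of $\fH_{\bC}$, raising degrees by $3$, such that
\begin{equation}\label{eq:der}
\Psi(x^3w-wy^3+D(w))=0\qquad\text{for all }w\in\fH_{\bC}.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $D$ exists.
Since $\Psi\tau=\Psi$, the derivation $-\tau D\tau$ also satisfies \eqref{eq:der}.
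After averaging, we may assume that $D(y)=-\tau(D(x))$.

We first show that $D$ acts as a commutator.
Define an upper triangular matrix $M$ by
\[
M_{im}\coloneqq\frac{D(x)_{im}}{i^{-1}-m^{-1}}\quad(i<m),\qquad
M_{mm}\coloneqq m\sum_{l>m}\frac{(y^3)_{ml}-M_{ml}}{l}.
\]
We have $D(x^p)_{im}=M_{im}(i^{-p}-m^{-p})$ for $i<m$, and $D(x^p)_{mm}=pm^{1-p}D(x)_{mm}$.
For large $p$, equation \eqref{eq:der} for $wx^p$ therefore reads
\[
\sum_{m\geq1}m^{-p-1}\bigl\{(\ba(x^3w+D(w)))_m-(\ba wM)_m+pm\,(\ba w)_mD(x)_{mm}\bigr\}=0.
\]
The expression in braces is an affine function of $p$ whose coefficients grow at most polynomially in $m$.
The least $m$ for which this function is non-zero would dominate as $p\to\infty$.
Hence there is no such $m$, and
\[
\ba(x^3w+D(w))=\ba wM\qquad(w\in\fH_{\bC}).
\]
Comparing this for $w$ and $wv$ gives $\ba w(vM-Mv-D(v))=0$.
The sequences $\ba x^k$, truncated at $L$, span $\bC^L$ for every $L$.
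Thus
\begin{equation}\label{eq:comm}
D(v)=vM-Mv\quad\text{as matrices},\qquad\ba M=\ba x^3.
\end{equation}

Next we determine $D$ up to one parameter.
By \eqref{eq:comm} and \eqref{eq:rules}, we have $\one M=\one(x^4-D(x))x^{-1}$ and $\one D(z)=\one M(1-z)$.
Write $D(x)=Qx+Rxy+R'y^2$.
Using \eqref{eq:rules} again, we obtain
\[
\one D(z)=\one\bigl\{(x^3-Q)(1-z)-Ry-R'yx^{-1}y\bigr\}.
\]
Lemma~\ref{lem:indep}~(ii) gives $R'=0$.
Since $\one=\one z$, part (i) then gives $D(z)=[z,x^3-Q]-zRy$.
As $D(y)=-y\tau(Q)-xy\tau(R)$, this means
\[
zQ-Qy-y\tau(Q)+Rxy-xy\tau(R)+zRy=yx^3-x^3y.
\]
Let $Q_v,R_v$ denote the coefficients of a word $v$.
The coefficients of $xxxx$, $xxyx$, $yyyy$, $xyxx$, $yyxx$, $xyyx$, $yxyx$ in this equation show, in turn, that
\[
Q_{xxx}=Q_{xyx}=R_{yy}=Q_{yxx}=Q_{yyx}=R_{yx}=Q_{yxy}=0.
\]
Put $\kappa\coloneqq R_{xx}$.
The coefficients of $yxxx$, $xyyy$, $xxxy$, $xxyy$ give $Q_{yyy}=-1$, $Q_{xyy}=-1-\kappa$, $Q_{xxy}=-1-2\kappa$, and $R_{xy}=-\kappa$.
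Therefore
\begin{align*}
D(x)&=\kappa x^3y-(1+2\kappa)x^2yx-\kappa xyxy-(1+\kappa)xy^2x-y^3x,\\
D(y)&=yx^3+\kappa xyxy+(1+\kappa)yx^2y+(1+2\kappa)yxy^2-\kappa xy^3.
\end{align*}

Finally, put $a=1/m$, $b=1/(m+1)$, and $c=1/(m+2)$.
The $(m,m+1)$ entries of \eqref{eq:comm} for $v=x$ and $v=y$ give
\[
M_{m,m+1}=\kappa a^2-(1+2\kappa)ab,\qquad M_{m+1,m+1}-M_{mm}=b^3.
\]
The $(m,m+2)$ entry for $v=y$ then gives
\[
bM_{m+1,m+2}-cM_{m,m+1}=\kappa b^2c(a+b).
\]
This is an identity of rational functions of $m$, and the double pole at $m=0$ forces $\kappa=0$.
It becomes $bc(a-b)=0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:nogo}$]
Suppose that $O_n(ywx)=O_n(y\theta(w)x)$ for all $w\in\fH$.
Specialize $\xi_1,\xi_2,\xi_3$ to $t$ times the three cube roots of unity, and the other $\xi_j$ to $0$.
Then $P(u)=1-t^3u^3$ and
\[
O_n(ywx)\equiv\Psi(w)+t^3\Psi(x^3w+\partial(w))\pmod{t^4},
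\]
where $\partial$ is the derivation with $\partial(x)=0$ and $\partial(y)=yx^3$.
Since $\Psi\tau=\Psi$, the automorphism $\vartheta\coloneqq\tau\theta$ satisfies
\begin{equation}\label{eq:vartheta}
\Psi(\vartheta(w))\equiv\Psi(w)+t^3\Psi\bigl(x^3w-wy^3+(\partial-\tau\partial\tau)(w)\bigr)\pmod{t^4}.
\end{equation}
If $\vartheta\equiv1+t^jD_j\pmod{t^{j+1}}$, then $D_j$ is a derivation raising degrees by $j$.
For $j\leq2$, \eqref{eq:vartheta} gives $\Psi D_j=0$, so replacing $\vartheta$ by $\exp(-t^jD_j)\vartheta$ preserves \eqref{eq:vartheta}.
After doing this for $j=1$ and $j=2$, we have $\vartheta\equiv1+t^3D_3\pmod{t^4}$.
Then $D=\partial-\tau\partial\tau-D_3$ contradicts Proposition~\ref{prop:noder}.
\end{proof}

\section{Shifts, residues, and test polynomials}
We now construct necessary conditions for $O_n(\bk)=O_n(\bl)$ from difference equations in the parameters.
Such equations were used for single Ohno sums by Okuda and Ueno \cite{OU}.

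Put $t_m\coloneqq[m]/q^m$ and $s(t)\coloneqq(t+1)/q$.
Then $t_0=0$, $t_{m+1}=s(t_m)$, and $1+ht_m=q^{-m}$.
Let $\bF\coloneqq\bQ(q)\subset\bR$ and $K\coloneqq\bF(\xi_1,\dots,\xi_n)$.
For $1\leq j\leq n$, let $s_j$ be the automorphism of $K$ which replaces $\xi_j$ by $s(\xi_j)$.
The common fixed field of the $s_j$ is $\bF$.

Put $\xi_0\coloneqq0$.
In this section, a \emph{letter} is one of the functions $e_j\coloneqq1/(t-\xi_j)$ with $0\leq j\leq n$, or $t^{-l}$ with $l\geq2$.
Let $\cW_r$ be the $\bF$-vector space with basis the words $g_1\otimes\dots\otimes g_r$ in these letters.
The $s_j$ act on $K\otimes\cW_r$ through the coefficients.

\begin{definition}[Truncated sums]
Let $\cF$ be the space of sequences in $K$, modulo those which tend to $0$ at every point of $\bC^n$ with coordinates algebraically independent over $\bF$.
Define a $K$-linear map $\Sigma\colon K\otimes\cW_r\to\cF$ by
\[
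\Sigma(g_1\otimes\dots\otimes g_r)\coloneqq\Bigl(\sum_{0<m_1<\cdots<m_r\leq L}\ \prod_{i=1}^rq^{-m_i}g_i(t_{m_i})\Bigr)_{L\geq1}.
\]
Put $\cF_r\coloneqq\sum_{i=0}^r\Sigma(K\otimes\cW_i)$, so that $\cF_r=0$ for $r<0$.
\end{definition}

The $s_j$ also act on $\cF$.
For a letter $g\neq e_j$, partial fractions show that $g\circ e_j\coloneqq(1+ht)ge_j$ lies in $K\otimes\cW_1$.
For a word $w=g_1\otimes\dots\otimes g_r$ and $j\geq1$, define $w',w''\in K\otimes\cW_{r-1}$ as follows.
\begin{itemize}
\item $w'$ is the sum over all ways of replacing one adjacent pair $g\otimes e_j$ with $g\neq e_j$ by $g\circ e_j$. If $g_1=e_j$, we add the term $-\xi_j^{-1}g_2\otimes\dots\otimes g_r$.
\item $w''$ is the sum over all ways of replacing one adjacent pair $e_j\otimes g$ with $g\neq e_j$ by $g\circ e_j$. If $g_r=e_j$, we add the term $h\,g_1\otimes\dots\otimes g_{r-1}$.
\end{itemize}
Put $\Delta_jw\coloneqq w'-s_jw''$, and extend $\Delta_j$ to $\cW_r$ by $\bF$-linearity.

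\begin{lemma}[Difference equation]\label{lem:diff}
We have $s_j\cF_r\subset\cF_r$, and for $w\in\cW_r$,
\[
s_j\Sigma(w)-\Sigma(w)\equiv\Sigma(\Delta_jw)\pmod{\cF_{r-2}}.
\]
\end{lemma}
\begin{proof}
Let $w$ be a word, $J\coloneqq\{i\mid g_i=e_j\}$, and $m_0\coloneqq0$.
In $\Sigma(w)$, relax $m_i<m_{i+1}$ to $m_i\leq m_{i+1}$ whenever $i\geq0$, $i\notin J$, and $i+1\in J$.
Call the resulting sum $\Sigma^*$.
The relaxed inequalities concern disjoint pairs.
An equality $m_1=0$ produces the factor $-\xi_j^{-1}$, and any other equality merges two letters by $\circ$.
Hence $\Sigma^*\equiv\Sigma(w)+\Sigma(w')$ modulo $\cF_{r-2}$.

Now use $m_i+1$ as the summation variable for each $i\in J$.
Since $q^{-m}e_j(t_m)=s_j(q^{-m-1}e_j(t_{m+1}))$, the summand becomes that of $s_j\Sigma(w)$.
The weak inequalities are now those with $i\in J$ and $i+1\notin J$.
If $r\in J$, the last variable may also equal $L+1$, and its factor is then $q^{-L}e_j(t_L)=h+O(1/t_L)$.
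The error term is zero in $\cF$, because truncated sums grow at most like a power of $\log t_L$.
Hence $\Sigma^*\equiv s_j\Sigma(w)+s_j\Sigma(w'')$ modulo $s_j\cF_{r-2}$.

Both assertions follow by induction on $r$ from the two expressions for $\Sigma^*$.
\end{proof}

For $0\leq i\leq n$, let $E_i$ be the residue at $t=\xi_i$.
Thus $E_i(e_i)=1$, and $E_i$ vanishes on the other letters.
A homogeneous $F\in\bQ\langle E_0,\dots,E_n\rangle$ of degree $r$ defines a $K$-linear form on $K\otimes\cW_r$.

\begin{definition}[Test polynomial]
Such an $F$ is a \emph{test polynomial} if it vanishes on
\[
\mathcal{Z}_r\coloneqq\{w\in K\otimes\cW_r\mid\Sigma(w)\in\cF_{r-1}\}.
\]
\end{definition}

Since $\mathcal{Z}_0=0$, the constant $1$ is a test polynomial.
For $0\leq i<j\leq n$, let $D_{ij}$ be the derivation with $D_{ij}(E_i)=[E_i,E_j]=-D_{ij}(E_j)$ which kills the other generators.
These derivations are familiar from the differential equations of iterated integrals (cf.~\cite{G}).

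\begin{theorem}\label{thm:test}
If $F$ is a test polynomial, then so are $D_{0j}F+E_jF$ for $1\leq j\leq n$, and $D_{ij}F$ for $1\leq i<j\leq n$.
\end{theorem}
\begin{proof}
Let $\deg F=r-1$.
By Lemma~\ref{lem:diff}, $\mathcal{Z}_r$ is stable under every $s_j$.
Intersect $\mathcal{Z}_r$ with the span of finitely many words.
The reduced echelon basis of the intersection is unique, so it is fixed by every $s_j$.
Thus $\mathcal{Z}_r$ is spanned by $\mathcal{Z}_r\cap\cW_r$.

Let $w\in\mathcal{Z}_r\cap\cW_r$, and choose $v\in K\otimes\cW_{r-1}$ with $\Sigma(w)\equiv\Sigma(v)$ modulo $\cF_{r-2}$.
Lemma~\ref{lem:diff} gives $\Delta_jw-(s_jv-v)\in\mathcal{Z}_{r-1}$, so
\[
F(\Delta_jw)=s_jF(v)-F(v).
\]
We apply a discrete residue, as in Chen and Singer \cite{CS}.
For $f\in K$ and $0\leq i<j$, put
\[
\res_{ij}f\coloneqq\sum_{\nu\in\mathbb{Z}}\ \Res_{\xi_j=s^{\nu}(\xi_i)}\frac{f\,d\xi_j}{1+h\xi_j}.
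\]
The form $d\xi_j/(1+h\xi_j)$ is invariant under $s_j$, so $\res_{ij}s_jf=\res_{ij}f$.
Hence $\res_{ij}F(\Delta_jw)=0$.

On the other hand, modulo the letters $t^{-2},t^{-3},\dots$, we have
\[
e_{i'}\circ e_j=\frac{(1+h\xi_j)e_j-(1+h\xi_{i'})e_{i'}}{\xi_j-\xi_{i'}},\qquad
t^{-l}\circ e_j\equiv\frac{1+h\xi_j}{\xi_j^{l}}(e_j-e_0)\quad(l\geq2).
\]
Applied to the coefficients, $\res_{ij}$ sends $e_i\circ e_j$ to $e_j-e_i$ and the other expressions to $0$.
It kills $h$.
It sends $-\xi_j^{-1}$ to $-1$ if $i=0$, and to $0$ otherwise.
Therefore $-\res_{ij}F(\Delta_jw)$ equals $(D_{0j}F+E_jF)(w)$ if $i=0$, and $(D_{ij}F)(w)$ otherwise.
\end{proof}

Put $E_{\infty}\coloneqq-(E_0+\dots+E_n)$.
Let $\cT$ be the span of the test polynomials and of all products $FE_{\infty}$.
By partial fractions, $\omega_k\coloneqq t^{n-k}/\prod_{j=1}^n(t-\xi_j)$ lies in $K\otimes\cW_1$ for $k\geq1$.
Put $\omega_{\bk}\coloneqq\omega_{k_1}\otimes\dots\otimes\omega_{k_r}$.

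\begin{corollary}\label{cor:test}
Suppose that $O_n(\bk)=O_n(\bl)$, where $\bk$ has depth $r$, and let $F\in\cT$ be homogeneous of degree $r$.
If $\bl$ has depth $r$, then $F(\omega_{\bk})=F(\omega_{\bl})$.
If $\bl$ has smaller depth, then $F(\omega_{\bk})=0$.
\end{corollary}
\begin{proof}
The sequence $\Sigma(\omega_{\bk})$ consists of the partial sums of $O_n(\bk)$.
It converges locally uniformly on the complement of the hyperplanes $\xi_j=t_m$ $(m\geq1)$, which is connected.
By analytic continuation, $\Sigma(\omega_{\bk})=\Sigma(\omega_{\bl})$ in $\cF$.
This proves the claim for test polynomials.
Products ending in $E_{\infty}$ vanish on $\omega_{\bk}$ and $\omega_{\bl}$, because $E_{\infty}(\omega_k)=0$ for $k\geq2$.
\end{proof}

Since $D_{ij}(E_{\infty})=0$, the space $\cT$ is stable under the operators of Theorem~\ref{thm:test}.
The sum of all these operators is $F\mapsto-E_0F-FE_{\infty}$.
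So $\cT$ is also stable under $F\mapsto E_0F$.
Add this last operator to those with both subscripts at most $j$, and put $G_j\coloneqq E_0+\dots+E_j$.
We find that $\cT$ is stable under
\begin{equation}\label{eq:A}
\cA_j(F)\coloneqq FG_j+D'_j(F),
\end{equation}
where $D'_j$ is the derivation with $D'_j(E_i)=0$ for $i\leq j$, and $D'_j(E_i)=[G_j,E_i]$ for $i>j$, including $i=\infty$.

\section{Consequences of testing indices}
Let $n=2$, and use $G\coloneqq G_1$, $E_0$, $E_{\infty}$ as generators.
At $(\xi_1,\xi_2)=(1+\varepsilon,1)$, the residues of $\varepsilon\omega_k$ at $\xi_1$ and $\xi_2$ are $(1+\varepsilon)^{2-k}$ and $-1$.
Hence
\begin{equation}\label{eq:eps}
\begin{gathered}
G(\varepsilon\omega_k)=1+O(\varepsilon),\qquad E_0(\varepsilon\omega_k)=\max(k-2,0)\,\varepsilon+O(\varepsilon^2),\\
E_{\infty}(\varepsilon\omega_1)=-\varepsilon,\qquad E_{\infty}(\varepsilon\omega_k)=0\quad(k\geq2).
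\end{gathered}
\end{equation}
In particular, $G^r=\cA_1^r(1)\in\cT$ does not vanish on $\omega_{\bk}$.
By Corollary~\ref{cor:test}, $O_2(\bk)=O_2(\bl)$ implies that $\bk$ and $\bl$ have the same depth.

\begin{proof}[Proof of Theorem~$\ref{thm:converse}$~$(ii)$]
Suppose that $O_n(\bk)=O_n(\bl)$.
Setting parameters equal to $0$, we see that $\bk$ and $\bl$ have the same depth $r$, and that we may take $n=3$.
The functions $G_1(\omega_k)$ and $G_2(\omega_k)$ are non-zero.
Let $\varrho_k\coloneqq G_1(\omega_k)/G_2(\omega_k)$.

For $k=1,2$, we have $\varrho_k=E_1(\omega_k)/(E_1+E_2)(\omega_k)$, which vanishes to order exactly $3-k$ at $\xi_1=0$.
For $k\geq3$, we have $\varrho_k=1+E_2(\omega_k)/E_3(\omega_k)$, which equals $1-(\xi_3/\xi_2)^{k-2}$ at $\xi_1=0$.
So the $\varrho_k$ are distinct.

By \eqref{eq:A}, $G_1^iG_2^{r-i}=\cA_2^{r-i}\cA_1^i(1)$ lies in $\cT$.
Dividing the equality of Corollary~\ref{cor:test} for $i$ by that for $i-1$ gives $\varrho_{k_i}=\varrho_{l_i}$.
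Hence $\bk=\bl$.
\end{proof}

For the rest of this section, $n=2$ and $O_2(\bk)=O_2(\bl)$, with common depth $r$.
Put $\bar{\imath}\coloneqq r+1-i$.
Let $\alpha_i$ be $1$ if $k_i=1$ and $0$ otherwise, and let $\beta_i\coloneqq\max(k_i-2,0)$.
Define $\alpha'_i,\beta'_i$ from $\bl$ in the same way.
Finally, put
\begin{gather*}
U_i\coloneqq\alpha_i-\beta'_{\bar{\imath}},\qquad V_i\coloneqq\alpha_i-\alpha'_i,\qquad\tU_i\coloneqq U_{\bar{\imath}},\qquad\tV_i\coloneqq V_{\bar{\imath}},\\
N_{ij}\coloneqq U_i\tV_j+V_i\tU_j.
\end{gather*}

\begin{proposition}\label{prop:conditions}
For $1\leq i\leq r$, we have
\begin{equation}\label{eq:first}
\alpha_i+\beta_{\bar{\imath}}=\alpha'_i+\beta'_{\bar{\imath}}.
\end{equation}
For $a,c\geq0$ with $m\coloneqq a+c+2\leq r$, we have
\begin{equation}\label{eq:second}
N_{c+1,a+1}-N_{m,a+1}+\sum_{i<j}f_{ij}N_{ij}=0,
\end{equation}
where $f_{ij}$ is the coefficient of $X_0^{i-1}X_1^{j-i-1}X_2^{r-j}$ in
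\[
f(X_0,X_1,X_2)\coloneqq(X_0-X_1+X_2)^c(X_0^a-X_1^a)X_2^{r-m}.
\]
\end{proposition}
\begin{proof}
The space $\cT$ is stable under $\cA\coloneqq\cA_1$ and under
\[
\cB(F)\coloneqq-D_{12}F+E_0F-FE_{\infty}=FE_0-E_{\infty}F+D''(F).
\]
Here $D''\coloneqq-D_{12}+[E_0+E_{\infty},\,\cdot\,]$ is the derivation with
\[
D''(G)=D''(E_0)=-D''(E_{\infty})=[E_{\infty},E_0].
\]
Call the number of factors $E_0,E_{\infty}$ in a monomial its \emph{order}.
The operator $\cA$ preserves the order.
The operator $\cB$ raises it by one, apart from the terms coming from $D''(G)$, which raise it by two.

Given an element of $\cT$ of degree $r$, take its part of lowest order, and substitute $1,\beta_i,-\alpha_i$ for $G,E_0,E_{\infty}$ in the $i$-th position.
By Corollary~\ref{cor:test} and \eqref{eq:eps}, the result is the same for $\bk$ and $\bl$.

The lowest part of $\cA^b\cB\cA^a(1)$ is $G^aE_0G^b-G^bE_{\infty}G^a$.
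Taking $b=i-1$ and $a=r-i$ gives \eqref{eq:first}.

Now let $b=r-m$.
Write $\langle EE';X_0^{i}X_1^{j}X_2^{k}\rangle\coloneqq G^{i}EG^{j}E'G^{k}$, and extend this notation linearly.
For $EE'=E_0E_0$, $E_{\infty}E_{\infty}$, $E_0E_{\infty}$, $E_{\infty}E_0$, the operator $\cA$ multiplies the polynomial by $X_2$, $X_0$, $X_1$, $X_0-X_1+X_2$, respectively.
So the lowest part of $\cA^c\cB\cA^b\cB\cA^a(1)$ is
\begin{gather*}
\langle E_0E_0;X_0^aX_1^bX_2^c\rangle+\langle E_{\infty}E_{\infty};X_0^cX_1^bX_2^a\rangle-\langle E_0E_{\infty};X_1^c(X_0^aX_2^b+X_0^bX_2^a)\rangle\\
+\langle E_{\infty}E_0;f(X_0,X_1,X_2)+f(X_2,X_1,X_0)\rangle.
\end{gather*}
The substitution turns this into $\Pi_{c+1,a+1}+\Pi^*_{m,a+1}-\sum f_{ij}\Pi^*_{ij}$, where
\[
\Pi_{ij}\coloneqq\alpha_i\alpha_{\bar{\jmath}}+\beta_{\bar{\imath}}\beta_j,\qquad
\Pi^*_{ij}\coloneqq\alpha_i\beta_j+\beta_{\bar{\imath}}\alpha_{\bar{\jmath}}.
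\]
By \eqref{eq:first}, passing from $\bl$ to $\bk$ increases $\Pi_{ij}$ by $N_{ij}$ and leaves $\Pi_{ij}+\Pi^*_{ij}$ unchanged.
This gives \eqref{eq:second}.
\end{proof}

Equation \eqref{eq:first} shows that interchanging $\bk$ and $\bl$ leaves $U$ unchanged, and that $\tV_i=\beta'_i-\beta_i$.
Consequently,
\begin{equation}\label{eq:sym}
k_i=l_i\iff V_i=\tV_i=0\iff k_{\bar{\imath}}=l_{\bar{\imath}}.
\end{equation}

\begin{lemma}\label{lem:hook}
Let $2\leq m\leq r$, and suppose that $N_{ij}=0$ for all $i,j<m$.
Then the row $(N_{mj})_{j<m}$ is zero if and only if the column $(N_{im})_{i<m}$ is constant.
\end{lemma}
\begin{proof}
Let $\mu$ be the linear form with $\mu(X_0^{i-1}X_1^{m-1-i})=N_{im}$.
Under the hypothesis, \eqref{eq:second} reads
\[
N_{m,a+1}=\mu\bigl((X_0-X_1)^{m-2-a}(X_0^a-X_1^a)\bigr)\qquad(0\leq a\leq m-2).
\]
The polynomial for $a=0$ is zero, and the others vanish to distinct orders along $X_0=X_1$.
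So they span the forms of degree $m-2$ divisible by $X_0-X_1$.
The form $\mu$ kills this space exactly when the column is constant.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:converse}$~$(i)$]
The ``if'' part is the double Ohno relation of \cite{HMOS}; it also follows from Theorem~\ref{thm:HSS}.
For the converse, let $\bl=\bk^{\dagger}\neq\bk$, and suppose that $\bk$ is not of BBBL-type.
Let $w$ and $w'=\tau(w)$ be the words of $\bk$ and $\bl$.
Each has $r$ letters $x$ and $r$ letters $y$.

Give a gap between consecutive letters the coordinates $(i,j)$ if there are $i$ letters $y$ and $j-1$ letters $x$ to its left.
Call it a $yy$-gap or an $xx$-gap if both neighbors are $y$ or both are $x$.
In $w$, the numbers of $yy$-gaps and $xx$-gaps with first coordinate $i$ are $\alpha_i$ and $\beta_i$.
By duality, the numbers with second coordinate $j$ are $\beta'_{\bar{\jmath}}$ and $\alpha'_{\bar{\jmath}}$.
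Using \eqref{eq:first}, we get
\begin{equation}\label{eq:gaps}
\sum_pU_pZ^p=\sum_{yy\text{-gaps}}(Z^i-Z^j),\qquad
\sum_p\tU_pZ^p=\sum_{xx\text{-gaps}}(Z^j-Z^i),
\end{equation}
where the gaps may be taken in either $w$ or $w'$.

Cut the word at the gaps with $i=j$.
Apart from the initial $y$ and the final $x$, we obtain \emph{pieces}.
A piece is \emph{positive} if it begins with $y$, and \emph{negative} otherwise.
It is \emph{long} if it is neither $xy$ nor $yx$.
Only gaps inside long pieces contribute to \eqref{eq:gaps}.

Consider a positive long piece from $(m_0,m_0)$ to $(m_1,m_1)$.
It begins with $yy$ and ends with $xx$, and its inner gaps satisfy $m_0\leq j<i\leq m_1$.
Its contribution to $U$ has lowest degree $m_0$ and highest degree less than $m_1$.
Its contribution to $\tU$ has lowest degree $m_2$, the least $j$ among its $xx$-gaps, and $m_0<m_2<m_1$.
For a negative piece, interchange $x$ and $y$, $i$ and $j$, and $U$ and $\tU$.

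Both $w$ and $w'$ have a long piece.
Let $m_0,m_2$ refer to the first long piece of $w$.
They are the first indices at which $U$ and $\tU$ are non-zero, in this order if the piece is positive and in the opposite order if it is negative.
So the first long piece of $w'$ has the same sign and the same $m_0,m_2$.

\medskip
\emph{Case 1: $w$ and $w'$ agree before their first long pieces.}
Let $v$ be their longest common prefix, ending at the gap $(m,j)$.
We may assume that $w=vy\cdots$ and $w'=vx\cdots$.
Then $w=\cdots y\tau(v)$ and $w'=\cdots x\tau(v)$.
The first and last positions at which $\bk$ and $\bl$ differ are $m$ and $\bar{\jmath}$, so $j=m$ by \eqref{eq:sym}.
As $v$ contains the first letter of the first long piece, it contains that whole piece.
Hence $m>m_2$, and neither $(U_i)_{i<m}$ nor $(\tU_i)_{i<m}$ is zero.

Since $V_i=\tV_i=0$ for $i<m$, Lemma~\ref{lem:hook} applies at $m$.
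The row is $(V_m\tU_i)_{i<m}$ and the column is $(U_i\tV_m)_{i<m}$.
If $v$ ends with $y$, then $\tau(v)$ begins with $x$, so $V_m=1$ and $\tV_m=0$.
This contradicts the lemma.
If $v$ ends with $x$, then $V_m=0$ and $\tV_m\neq0$, so $U_1=\dots=U_{m-1}\neq0$.
But the last piece of $v$ is then positive.
So the terms of $\sum U_pZ^p$ of degree less than $m$ are exactly those contributed by $v$, and \eqref{eq:gaps} gives $U_1+\dots+U_{m-1}=0$.
This is again a contradiction.

\medskip
In the remaining cases, $w$ and $w'$ differ before their first long pieces.
Then $m_0\geq2$, and
\begin{equation}\label{eq:differ}
(V_i,\tV_i)\neq(0,0)\quad\text{for some }i<m_0.
\end{equation}
Neither word begins with $yyy$, so $V_1=V_2$ is possible only if both are $0$.
Lemma~\ref{lem:hook} applies at $m_0$, with row $(U_{m_0}\tV_j)_{j<m_0}$ and column $(V_i\tU_{m_0})_{i<m_0}$.

\medskip
\emph{Case 2: the first long pieces are positive.}
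The column at $m_0$ is zero, so $\tV_j=0$ for $j<m_0$.
By the definition of $m_2$, neither word has an $xx$-gap with $m_0\leq i\leq m_2$.
Hence $\tV_j=0$ for all $j\leq m_2$, and $N_{ij}=V_i\tU_j$ for $j\leq m_2$.
Lemma~\ref{lem:hook} at $m_2$ gives $V_1=\dots=V_{m_2-1}$.
Since $m_2\geq3$, these numbers are $0$, contrary to \eqref{eq:differ}.

\medskip
\emph{Case 3: the first long pieces are negative.}
The row at $m_0$ is zero, so $V_1=\dots=V_{m_0-1}$.
By the definition of $m_2$, both words have a $yy$-gap with $i=m_2$ and none with $m_0\leq i<m_2$.
Hence $V_i=0$ for $m_0\leq i\leq m_2$.
If $V_1=0$, then $N_{ij}=U_i\tV_j$ for $i\leq m_2$.
Lemma~\ref{lem:hook} at $m_2$ then gives $\tV_j=0$ for $j<m_2$, contrary to \eqref{eq:differ}.

So $V_1\neq0$ and $m_0=2$, and we may assume that $V_1=1$.
Then
\[
w=y\cdot yx\cdot x^{d}y\cdots,\qquad w'=y\cdot xy\cdot x^{d}y\cdots,
\]
where $d=1-\tU_2\geq2$ is the same in both words by \eqref{eq:gaps}.
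In particular, $\tV_2=-1$.
We have $N_{1j}=\tU_j$, $N_{ij}=0$ for $1<i<m_2$, and $N_{m_2,j}=\tV_j$.
For $c=0$, equation \eqref{eq:second} reads
\[
N_{1,m-1}-N_{m,m-1}+N_{m-1,m}-N_{1,m}=0.
\]
Summing over $3\leq m\leq m_2$ gives
\begin{equation}\label{eq:last}
\tV_{m_2-1}=1-d-\tU_{m_2}.
\end{equation}
Since $\beta_{m_2}=0$, the number $\tU_{m_2}$ counts the $xx$-gaps of $w$ with $j=m_2$.
If $m_2=3$, it equals $1$, and \eqref{eq:last} gives $d=1$, which is false.

If $m_2>3$, we show that $\tV_p=0$ for $3\leq p<m_2$.
Suppose that the two long pieces agree up to the $p$-th letter $y$ of the word, as they do for $p=3$.
The gap after that letter has $j>p$, so all gaps with $j=p$ lie in the common part.
Hence $\alpha_{\bar{p}}=\alpha'_{\bar{p}}$, that is, $\tV_p=0$.
As $V_p=0$, we get $k_p=l_p$, and the pieces agree up to the next $y$.
Thus $\tV_{m_2-1}=0$, while the right-hand side of \eqref{eq:last} is negative.
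This contradiction completes the proof.
\end{proof}

\section{Comparison with the Ohno relation}
Our proof of Theorem~\ref{thm:main} combines the Ohno relation with the harmonic product.
We finish by showing that the product can be avoided for $n=2$, but not for $n=3$.
Let $\sigma_{\xi}$ be the automorphism with $\sigma_{\xi}(x)=x$ and $\sigma_{\xi}(y)=y(1-\xi x)^{-1}$.
Put $\sigma\coloneqq\sigma_{\xi_1}\cdots\sigma_{\xi_n}$, so that $O_n=\zeta_q\circ\sigma$.
The span $\mathcal{O}\subset y\fH x$ of the Ohno relations is generated by the coefficients of $\sigma_{\xi}(v-\tau(v))$ for $v\in y\fH x$.

\begin{proposition}
If $n=2$, then for every $w\in\fH$, all coefficients of $\sigma(y(w-T(w))x)$ lie in $\mathcal{O}$.
If $n=3$ and $q=1$, this fails for $w=x$.
\end{proposition}
\begin{proof}
Let $n=2$, $g\coloneqq1+\lambda yx$, and $\tau'(v)\coloneqq g\tau_{\lambda}(v)g^{-1}$.
Then $\tau'(x)=yg^{-1}$, $\tau'(y)=gx$, and $\tau'(ywx)=y\tau_{\lambda}(w)x$.
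In the spirit of \cite{IKZ}, consider $\tau_j\coloneqq\sigma_{\xi_j}\tau\sigma_{\xi_j}^{-1}$ for $j=1,2$.
The maps $\tau,\tau_1,\tau_2$ preserve $(y\fH x)\jump{\xi_1,\xi_2}$ and act on it as the identity modulo $\mathcal{O}\jump{\xi_1,\xi_2}$.
So it suffices to prove the equality of anti-automorphisms
\[
\sigma\tau'\sigma^{-1}=\tau_2\tau\tau_1.
\]
Both sides fix $z=x+y$, because $\tau$ fixes $\sigma_{\xi}^{-1}(z)=z-\xi yx$, and $\tau'$ fixes $\sigma^{-1}(z)=gx+y-(\xi_1+\xi_2)yx$.
The left-hand side sends $x$ to $y(P(x)+\lambda yx)^{-1}$.
The right-hand side sends $x$ to $y\{(1-\xi_1z)(1-\xi_2x)+\xi_1y\}^{-1}$, which is the same element.

Now let $n=3$ and $q=1$.
Modulo $(\lambda_2,\lambda_3^2)$, we have
\[
T(x)\equiv y-\lambda_3(x^2y^2+yx^2y+yxyx-2yxy^2).
\]
The coefficient of $\lambda_3$ in Theorem~\ref{thm:main} for $w=x$ is therefore the relation
\[
\zeta(6)+2\zeta(1,2,1,2)=\zeta(4,2)+\zeta(1,5)+\zeta(3,1,2)+\zeta(1,3,2)+\zeta(1,2,3).
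\]
Let $\chi$ be the linear form which is $1$ on $(6)$, $(1,1,1,1,2)$, $(4,2)$, $(2,1,1,2)$, $(3,1,2)$, and $0$ on all other indices.
It is invariant under duality.
For an index $\bk\neq\bk^{\dagger}$ with $k_1+\dots+k_r\leq5$, the sum $\sum_{\be}\chi(\bk+\be)$ is $0$ for the dual pairs $(1,4),(1,1,3)$ and $(2,3),(1,2,2)$, and $1$ otherwise.
Hence $\chi$ vanishes on $\mathcal{O}$.
It takes the values $1$ and $2$ on the two sides of the relation above.
\end{proof}

\end{document}
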